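\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dvol}{d\mathrm{vol}}

\begin{document}

\title{A short construction of Ginzburg-Landau solutions concentrating on a minimal submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $L$ be a Hermitian line bundle over a Riemannian manifold $(M,g)$ of dimension $n$. A unitary connection $A$ and a section $\phi$ have the energy
\[E_\eps(A,\phi)=\int_M e_\eps(A,\phi),\qquad e_\eps(A,\phi)=\eps^2|F_A|^2+|D_A\phi|^2+\frac{1}{4\eps^2}(1-|\phi|^2)^2.\]
The critical points of $E_\eps$ are the solutions of the Ginzburg-Landau equations
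\begin{equation}\label{GL}
\eps^2\,d^*F_A=\langle i\phi,D_A\phi\rangle,\qquad \eps^2\,D_A^*D_A\phi=\tfrac12(1-|\phi|^2)\,\phi.
\end{equation}
We use real forms and real inner products, so that $D_{A+a}=D_A-ia$ and $D_A^2=-iF_A$.

The solutions on $\R^2$ are described in the book of A.~Jaffe and C.~H.~Taubes \cite{JT}. In higher dimensions, A.~Pigati and D.~Stern \cite{PS} proved that solutions of bounded energy concentrate, as $\eps\to0$, on a stationary integral varifold of codimension $2$.

The converse statement is due to S.~Brendle \cite{Br}, and our purpose is to give a short proof of it. A minimal submanifold $S$ is nondegenerate if its Jacobi operator $J$, the Hessian of area on normal vector fields, has trivial kernel.

\begin{theorem}\label{main}
Let $M$ be a closed Riemannian manifold of dimension $n$, and let $S\subset M$ be a closed, embedded, nondegenerate minimal submanifold of dimension $n-2$ with oriented normal bundle. There are a Hermitian line bundle $L$, with $c_1(L)$ Poincar\'e dual to $S$, and a number $\eps_0>0$ such that \eqref{GL} has a smooth solution $(A_\eps,\phi_\eps)$ on $L$ for every $0<\eps<\eps_0$. As $\eps\to0$,
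\[\frac1{2\pi}\,e_\eps(A_\eps,\phi_\eps)\,\dvol_g\to\mathcal H^{n-2}|_S\]
in the sense of measures.
\end{theorem}

Compactness, the normalizing factor $2\pi$, and the orientation of the normal bundle (which is needed to define the Poincar\'e dual) are left implicit in \cite{Br}. We do not assume that $M$ is orientable, that $S$ bounds, or that the normal bundle is trivial. Noncompact $M$ is discussed at the end of Section 7. For $n=2$ we have $J=0$, so only $n\ge3$ occurs.

Brendle's proof is a Lyapunov-Schmidt reduction, related to the work of F.~Pacard and M.~Ritor\'e \cite{PR} on the Allen-Cahn equation. It builds a parametrix in exponentially weighted spaces, extracts $J$ from a second order expansion of the metric, and solves the reduced equation by smoothing and Schauder's fixed point theorem. When $S$ bounds, M.~Badran and M.~del Pino \cite{BdP} obtained sharper asymptotics from successive corrections of the ansatz and an inner-outer gluing scheme. See \cite{Ba} for a recent nonabelian version.

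G.~De Philippis and A.~Pigati \cite{DP} found a variational proof, following a strategy of R.~Jerrard and P.~Sternberg \cite{JS}. It rests on the $\Gamma$-convergence of $E_\eps$, the convergence of its gradient flow to Brakke flow, a min-max property of $S$ among cycles, and a rigidity theorem for stationary varifolds.

The proof below is a single application of the contraction mapping principle in unweighted H\"older spaces. It quotes only the existence and decay of the planar vortex, and textbook facts about elliptic operators. Three choices make this possible.
\begin{itemize}
\item We use one uncorrected approximate solution $U$. A normal displacement $v$ acts on the metric, by a diffeomorphism, and leaves $U$ fixed. The equation is then smooth in $v$, uniformly in $\eps$, and no cancellation in its nonlinear terms is needed.
\item We never compute $J$. By diffeomorphism invariance, the component of the error along the translation modes is a multiple of the gradient in $v$ of the energy of $U$. This energy is $2\pi$ times the area of the graph of $v$, up to negligible terms.
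\item We impose no orthogonality conditions. If $Z$ parametrizes the translation modes, then adding $ZZ^*$ makes the linearized operator uniformly invertible. The added term vanishes at the fixed point.
\end{itemize}

These devices have precedents. The ansatz and the gauge-fixing term come from \cite{Br}, and compactness arguments like the one in Section 5 appear in \cite{Br,PR}. The use of a diffeomorphism is taken from Pacard's treatment of the Allen-Cahn equation \cite{Pa}. Adding $ZZ^*$ is a fibrewise form of E.~Schmidt's device in bifurcation theory. The link between inner variations and the variations of area underlies the balancing computation in \cite{Br}, and was developed by N.~Q.~Le \cite{Le} and J.~Marx-Kuo \cite{MK}. Y.~Li and G.~Orriols \cite{LO} expand the energy of fibrewise vortices in their study of minimizers. Our contribution is to combine these ideas so that the long steps of the earlier proofs are not needed.

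In Sections 2 and 3, we treat the linearized operator in flat space. In Section 4, we define $U$ and estimate its error. In Section 5, we invert the modified linearized operator on $M$. In Section 6, we identify the Jacobi operator. In Section 7, we solve the equations.

\section{The linearized operator at the planar vortex}

In Sections 2 and 3, we take $\eps=1$. For a pair $U=(A,\phi)$ on any Riemannian manifold, put
\[\mathcal E(U)=\big(d^*F_A-\langle i\phi,D_A\phi\rangle,\;D_A^*D_A\phi-\tfrac12(1-|\phi|^2)\phi\big).\]
Variations of $U$ are pairs $w=(a,f)$, where $a$ is a real $1$-form and $f$ is a section of $L$. The infinitesimal gauge action and its adjoint are
\[T_Uu=(du,iu\phi),\qquad T_U^*w=d^*a+\langle i\phi,f\rangle.\]
The operator $\LL_U=D\mathcal E(U)+T_UT_U^*$ is elliptic and formally self-adjoint. Explicitly,
\begin{equation}\label{L}
\begin{split}
\LL_Uw=\big(&(d^*d+dd^*)a+|\phi|^2a+2\langle iD_A\phi,f\rangle,\\
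&D_A^*D_Af+2iD_{A,a^\sharp}\phi+\tfrac12(3|\phi|^2-1)f\big).
\end{split}
\end{equation}

Write $z=te^{i\vartheta}\in\mathbb C=\R^2$. We recall the one-vortex solution $V=(B,\psi)$ from \cite[Chapter III]{JT}. It is a smooth pair of the form
\[\psi=\sigma(t)e^{i\vartheta},\qquad D_B=d-i(1-b(t))\,d\vartheta,\]
where $t\sigma'=b\sigma$ and $b'=-\frac t2(1-\sigma^2)$. We have $\sigma(0)=0$, $\sigma'(0)>0$, $b(0)=1$, and $\sigma>0$ for $t>0$. The functions $1-\sigma$ and $b$ decay exponentially, together with all their derivatives. The two differential equations say that
\begin{equation}\label{vortex}
D_B\psi=\sigma'\,dz,\qquad F_B=\tfrac12(1-\sigma^2)\,dz^1\wedge dz^2.
\end{equation}

Let $\partial=\partial_1-i\partial_2$, $\bar\partial=\partial_1+i\partial_2$, and $\bar\partial_A=D_{A,1}+iD_{A,2}$. For compactly supported perturbations $(A,\phi)$ of $V$, integration by parts gives Bogomol'nyi's identity
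\begin{equation}\label{Bog}
E_1(A,\phi)=2\pi+\int_{\R^2}|\bar\partial_A\phi|^2+\big({*F_A}-\tfrac12(1-|\phi|^2)\big)^2.
\end{equation}
Both squares vanish at $V$. Hence $\mathcal E(V)=0$ and $E_1(V)=2\pi$. The latter means that
\begin{equation}\label{I}
I_1+I_2=\pi,\qquad\text{where}\quad I_1=\int_{\R^2}(\sigma')^2,\quad I_2=\int_{\R^2}\tfrac14(1-\sigma^2)^2.
\end{equation}

The next result is well known (see \cite{St,GS}). We include a proof for completeness.

\begin{proposition}\label{kernel}
The operator $\LL_V$ is nonnegative on $L^2(\R^2)$. Its kernel is spanned by $Z_\alpha=(F_B(\partial_\alpha,\cdot),D_{B,\alpha}\psi)$, $\alpha=1,2$.
\end{proposition}

\noindent\textbf{Proof.}
Put $\hat a=a_1+ia_2$. The real and imaginary parts of $\bar\psi f-i\partial\hat a$ are $*da+\langle\psi,f\rangle$ and $T_V^*w$. So the second variation of \eqref{Bog} gives
\[\int_{\R^2}\langle\LL_Vw,w\rangle=\int_{\R^2}|\bar\partial_Bf-i\psi\hat a|^2+|\bar\psi f-i\partial\hat a|^2.\]
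The kernel therefore consists of the $H^1$ solutions of the complex linear system
\[\bar\partial_Bf=i\psi\hat a,\qquad\bar\psi f=i\partial\hat a,\]
and these are smooth. By \eqref{vortex}, the pair $(\hat a,f)=(\frac i2(1-\sigma^2),\sigma')$ is a solution. This solution is $Z_1$, and $i$ times it is $Z_2$.

Since $\sigma'(0)\neq0$, it remains to show that a solution with $f(0)=0$ is trivial. In that case $k=f/\psi$ is bounded near $0$, and $\bar\partial k=i\hat a$ away from $0$. The singularity is removable, so $k$ is smooth and lies in $H^1$. The second equation becomes $\Delta k=|\psi|^2k$. Integrating against $k$ gives $k=0$, and hence $w=0$. \qed

\section{The model operator on $\R^{n-2}\times\R^2$}

We use coordinates $(x,z)\in\R^{n-2}\times\R^2$ and regard $V$ as a pair that is independent of $x$. The corresponding operator \eqref{L} is $\LL_0=-\Delta_x+\LL^\perp$. Here $\LL^\perp$ acts as $-\Delta_z+|\psi|^2$ on the $dx$-components of $a$, and as the planar operator $\LL_V$ on the remaining components of $w$. Define
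\[Z_0\xi=\sum_\alpha\xi^\alpha(x)Z_\alpha(z),\qquad(Z_0^*w)^\alpha(x)=\int_{\R^2}\langle w(x,z),Z_\alpha(z)\rangle\,dz.\]
Since $\LL^\perp Z_\alpha=0$ and $Z_\alpha$ decays exponentially, every $w$ that is bounded in $C^2$ satisfies
\begin{equation}\label{comm0}
Z_0^*\LL_0w=-\Delta_xZ_0^*w.
\end{equation}

\begin{proposition}\label{liouville}
If $w$ is bounded in $C^2$ and $(\LL_0+Z_0Z_0^*)w=0$, then $w=0$.
\end{proposition}

\noindent\textbf{Proof.}
On $L^2(\R^2)$, the operator $\LL^\perp+Z_0Z_0^*$ is nonnegative and injective by Proposition \ref{kernel}. It is a relatively compact perturbation of $\nabla^*\nabla+1$, so its essential spectrum lies in $[1,\infty)$. It is therefore bounded below by some $c>0$, and so is $\LL_0+Z_0Z_0^*$ on $L^2(\R^n)$.

Let $\rho=\exp(-\kappa\sqrt{1+|x|^2+|z|^2})$, with $\kappa>0$ small. We apply the lower bound to $\rho w$ and use the equation for $w$. In terms of $L^2$ norms, this gives
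\[c\,\|\rho w\|^2\le\big\||\nabla\rho|\,w\big\|^2+\big\|[Z_0Z_0^*,\rho]\,w\big\|\,\|\rho w\|.\]
We have $|\nabla\rho|\le\kappa\rho$, and hence
\[|\rho(x,z)-\rho(x,z')|\le\kappa\,|z-z'|\,e^{\kappa|z-z'|}\rho(x,z').\]
The integral kernel of $Z_0Z_0^*$ decays exponentially in $z$ and $z'$, so $\|[Z_0Z_0^*,\rho]w\|\le C\kappa\|\rho w\|$. Thus $c\|\rho w\|^2\le(\kappa^2+C\kappa)\|\rho w\|^2$, which forces $w=0$ if $\kappa$ is small. \qed

\section{The approximate solution}

From now on $\eps$ is small, and the constants $c,C>0$ do not depend on it. Fix $\delta>0$ such that the exponential map identifies the points $(p,y)\in NS$ with $r=|y|\le7\delta$ with a tube around $S$. Let $\chi$ be a cut-off function with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

The orientation makes $NS$ a Hermitian line bundle with a unitary connection $\nabla$. We pull it back to the tube. Away from $S$ it has the unit section $s=y/|y|$, and $\nabla s=i\theta s$ for a real $1$-form $\theta$. Let $L$ be obtained by gluing this bundle to the trivial bundle over $M\setminus S$ by means of $s$. We define $U=(A,\phi)$ by
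\[\phi=\big[1-\chi(r/\delta)(1-\sigma(r/\eps))\big]\,s,\qquad D_As=i\,\chi(r/\delta)\,b(r/\eps)\,\theta\,s.\]
In a local unitary frame of $NS$ we have $\nabla=d+i\omega$ and $\theta=d\vartheta+\omega$. For $r\le\delta$ and $z=y/\eps$, it follows that
\begin{equation}\label{local}
\phi=\psi(z),\qquad D_A=D_B+i\,b(|z|)\,\omega.
\end{equation}
So $U$ is smooth across $S$. The section $\phi$ vanishes exactly on $S$, transversally and with the correct orientation. Hence $c_1(L)$ is Poincar\'e dual to $S$. The energy density of $U$ vanishes for $r\ge2\delta$, whatever the metric.

\medskip
Fix $\gamma=\frac14$. On $M$, we write $\|\cdot\|_k$ for the $C^{k,\gamma}$ norm defined by the rescaled metric $\eps^{-2}g$ and the connection $A$. On $S$, we write $\|\cdot\|_{k,S}$ for the $C^{k,\gamma}$ norm defined by $g$. The operators $T$, $T^*$, and $\LL=\LL_U$ are formed with the metric $\eps^{-2}g$. Pairs are given the inner product
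\[(w,w')=\eps^{-2}\int_M\big(\eps^2\langle a,a'\rangle_g+\langle f,f'\rangle\big)\,\dvol_g.\]
For any metric $h$, let $E^h$ be the functional $E_\eps$ computed with $h$. We define $\mathcal E^h$ by $DE^h(\cdot)\,w=2(\mathcal E^h(\cdot),w)$, always with the inner product above. Then $\mathcal E^g$ is the operator $\mathcal E$ of Section 2 for the metric $\eps^{-2}g$.

A normal vector field $v$ defines the vertical field $X_v=\chi(r/3\delta)\,v(p)$ on the tube. If $\|v\|_{2,S}$ is small, then $\Phi_v(p,y)=(p,y+X_v)$ extends by the identity to a $C^{2,\gamma}$ diffeomorphism of $M$. Let $g_v=\Phi_v^*g$. We will find a zero of the map
\[\G(v,w)=\mathcal E^{g_v}(U+w)+T_{U+w}T_U^*w.\]

\medskip
Our estimates are made in \emph{rescaled charts}. Given a point of $S$, take normal coordinates on $S$ centered there, and a unitary frame of $NS$ that is parallel along radial geodesics. Write the resulting Fermi coordinates as $(\eps x,\eps z)$. Indices $i,j$ refer to $x$, indices $\alpha,\beta$ to $z$, and $\mu,\nu$ to both. In these charts $x$ stays in a fixed bounded set, and every bound $O(\cdot)$ also holds for derivatives of each order, uniformly in the center.

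Let $\langle z\rangle=1+|z|$, and let $\mathrm{II}$ be the second fundamental form of $S$ at the center. The components of $\eps^{-2}g$ are
\[g_{ij}=\delta_{ij}-2\eps\,\mathrm{II}_{ij}\cdot z+O(\eps^2\langle z\rangle^2),\qquad g_{\mu\alpha}=\delta_{\mu\alpha}+O(\eps^2\langle z\rangle^2).\]
Since $\tr\mathrm{II}=0$, we obtain
\begin{equation}\label{metric}
\begin{split}
&g_{\mu\nu}=\delta_{\mu\nu}+O(\eps\langle z\rangle),\qquad g^{\mu\alpha}=\delta^{\mu\alpha}+O(\eps^2\langle z\rangle^2),\\
&\det g=1+O(\eps^2\langle z\rangle^2).
\end{split}
\end{equation}
The form $\omega$ vanishes at the center, so its rescaled components are $O(\eps^2)$. The cut-off changes $U$ only by exponentially small terms. Hence \eqref{local} gives
\begin{equation}\label{UV}
U=V+O(\eps^2e^{-c|z|}).
\end{equation}

\begin{proposition}\label{expansion}
For $\|v\|_{2,S}+\|w\|_2\le c$, we have
\[\G(v,w)=R+Pv+\LL w+Q(v,w),\]
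where $P$ is linear, $Q(0,0)=0$, and
\begin{align*}
&\|R\|_0\le C\eps^2,\qquad\|Pv\|_0\le C\eps\|v\|_{2,S},\\
&\|DQ(v,w)(\dot v,\dot w)\|_0\le C(\|v\|_{2,S}+\|w\|_2)(\|\dot v\|_{2,S}+\|\dot w\|_2).
\end{align*}
\end{proposition}

\noindent\textbf{Proof.}
In rescaled coordinates, $\mathcal E^h$ is obtained from
\[\mathsf E^h=\Big({-\partial_\mu}(\sqrt h\,F^{\mu\nu})-\sqrt h\,\langle i\phi,D^\nu\phi\rangle,\;-D_\mu(\sqrt h\,D^\mu\phi)-\tfrac12\sqrt h\,(1-|\phi|^2)\phi\Big)\]
by lowering $\nu$ with $g$ and dividing by $\sqrt{\det g}$. Here $\sqrt h=\sqrt{\det h}$, and indices are raised with $h$.

The metric $g_v$ is a smooth pointwise function of $v$ and $\nabla v$. So $v\mapsto g_v$ is a smooth map from $C^{2,\gamma}(S)$ to the $C^{1,\gamma}$ metrics, and rescaling does not increase the $C^{1,\gamma}$ norms of the components. Moreover, $\G$ is polynomial in the $2$-jet of $w$. Its coefficients depend smoothly on the $1$-jet of $g_v$, with bounds independent of $\eps$. Hence $D^2\G$ is uniformly bounded. Taylor's formula gives the expansion and the bound for $Q$, with $R=\G(0,0)$ and $P=\partial_v\G(0,0)$.

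Each term of $\mathsf E^h(U)$ contains $F_A$, $D_A\phi$, $1-|\phi|^2$, or one of their derivatives. These factors vanish for $r\ge2\delta$ and are $O(e^{-c|z|})$, so they absorb all powers of $\langle z\rangle$. Since $V$ is independent of $x$, and $F_B$ and $D_B\psi$ have only $dz$-components, we can make two observations.
\begin{itemize}
\item[(i)] $\mathsf E^h(V)$ depends on $h$ only through $\det h$ and the entries $h^{\mu\alpha}$.
\item[(ii)] If $h$ is constant and $h^{\alpha\beta}=\delta^{\alpha\beta}$, then $\mathsf E^h(V)=0$. Indeed, its components are then linear combinations of the planar equations for $V$.
\end{itemize}
By (i), \eqref{metric}, and \eqref{UV}, we have $R=O(\eps^2)$.

Next, $Pv$ is the derivative of $\mathcal E^h(U)$ at $h=g$ in the direction $k=\frac d{dt}\big|_{t=0}g_{tv}$. Near $S$, the map $\Phi_v$ is a translation in each fibre, and the fibre metric is Euclidean up to $O(|y|^2)$. Therefore
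\begin{equation}\label{k}
k_{\alpha\beta}=0\quad\text{along }S.
\end{equation}
Let $k^0$ be the value of $k$ at the center of a rescaled chart. On the unit ball about $(x,z)$, the $C^{1,\gamma}$ norm of $k-k^0$ is at most $C\eps\langle z\rangle\|v\|_{2,S}$. So we may replace $k$ by $k^0$, $g$ by the Euclidean metric, and $U$ by $V$, at the cost of an error $C\eps\|v\|_{2,S}$. What remains is the derivative at $t=0$ of $\mathsf E^{h_t}(V)$, where $h_t^{\mu\nu}=\delta^{\mu\nu}-tk^0_{\mu\nu}$. This vanishes by \eqref{k} and (ii). \qed

\section{Estimates for the operator $\LL+ZZ^*$}

For a normal vector field $\xi$, the corresponding translation mode is
\[Z\xi=\eps\,\big(F_A(X_\xi,\cdot),D_{A,X_\xi}\phi\big).\]
It is supported in $\{r\le2\delta\}$. We define $Z^*$ by $(Z\xi,w)=\int_S\langle\xi,Z^*w\rangle$. In a rescaled chart, $Z$ and $Z^*$ are given by the same formulas as $Z_0$ and $Z_0^*$, with $Z_\alpha$ replaced by expressions of the form $Z_\alpha+O(\eps e^{-c|z|})$. This follows from \eqref{metric} and \eqref{UV}. In particular,
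\begin{equation}\label{Z}
\|ZZ^*w\|_0\le C\|w\|_0,\qquad\|Z^*w\|_{0,S}\le C\eps^{-\gamma}\|w\|_0.
\end{equation}
The factor $\eps^{-\gamma}$ appears because the norm on $S$ is not rescaled.

\begin{proposition}\label{inverse}
The operator $\KK=\LL+ZZ^*:C^{2,\gamma}\to C^{0,\gamma}$ is invertible, and $\|w\|_2\le C\|\KK w\|_0$.
\end{proposition}

\noindent\textbf{Proof.}
The operator $\LL$ has index $0$, and $ZZ^*:C^{2,\gamma}\to C^{0,\gamma}$ is compact by \eqref{Z}. So it is enough to prove the estimate. Schauder estimates, \eqref{Z}, and interpolation give
\[\|w\|_2\le C(\|\KK w\|_0+\sup|w|).\]
If the estimate fails, there are therefore $\eps_l\to0$, pairs $w_l$, and points $q_l$ such that
\[|w_l(q_l)|=\sup|w_l|=1,\qquad\|w_l\|_2\le C,\qquad\|\KK w_l\|_0\to0.\]
After passing to a subsequence, we are in one of two cases.

(i) The ratio $\operatorname{dist}(q_l,S)/\eps_l$ is bounded. We use rescaled charts centered at the point of $S$ nearest to $q_l$. A subsequence of $w_l$ converges in $C^2_{\mathrm{loc}}$ to some $w\ne0$ that is bounded in $C^2$. By \eqref{metric}, \eqref{UV}, and dominated convergence in the fibre integrals, $(\LL_0+Z_0Z_0^*)w=0$. This contradicts Proposition \ref{liouville}.

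(ii) The ratio tends to infinity. Then \eqref{L} and the Bochner formula give $\KK w_l=\nabla^*\nabla w_l+w_l+o(1)$ at $q_l$. At a maximum of $|w_l|$ we have $\langle\nabla^*\nabla w_l,w_l\rangle\ge0$. Hence $\langle\KK w_l,w_l\rangle\ge1-o(1)$ at $q_l$, which is impossible. \qed

\medskip
From here on, $\nabla^*\nabla$ applied to a normal vector field denotes the connection Laplacian of $NS$ for the metric $g$.

\begin{proposition}\label{commutator}
We have $\|Z^*\LL w-\eps^2\nabla^*\nabla Z^*w\|_{0,S}\le C\eps^{1-\gamma}\|w\|_2$.
\end{proposition}

\noindent\textbf{Proof.}
Only the values of $w$ on $\{r\le2\delta\}$ enter, so we may assume that $w$ is supported in $\{r\le3\delta\}$. In a rescaled chart, the coefficients of $\LL-\LL_0$ are $O(\eps\langle z\rangle)$, those of $\eps^2\nabla^*\nabla+\Delta_x$ are $O(\eps)$, and the integral kernel of $Z^*-Z_0^*$ is $O(\eps e^{-c|z|})$. By \eqref{comm0}, the expression to be estimated has norm at most $C\eps\|w\|_2$ in $C^{0,\gamma}(\{|x|\le1\})$. Undoing the rescaling on $S$ costs a factor $\eps^{-\gamma}$. \qed

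\section{The balancing term and the Jacobi operator}

We now find $Z^*R$ and $Z^*P$ from the energy of $U$ in the metric $g_v$.

\begin{proposition}\label{jacobi}
We have
\[\|Z^*R\|_{0,S}\le C\eps^3,\qquad\|Z^*Pv+\pi\eps Jv\|_{0,S}\le C\eps^3\|v\|_{2,S}.\]
\end{proposition}

\noindent\textbf{Proof.}
Let $\mathcal A(v)=E^{g_v}(U)$, and let $\mathcal H(v)$ be the gradient of $\mathcal A$ in $L^2(S)$. We lift $\Phi_v$ to $L$ by $A$-parallel transport along the segments from $(p,y)$ to $(p,y+X_v)$.

Let $\xi$ be a smooth normal field and $t$ small. On the support of the energy density of $U$, translations compose: $\Phi_{v+t\xi}=\Phi_v\circ\Phi_{t\xi}$. Hence
\[\mathcal A(v+t\xi)=E^{\Phi_{t\xi}^*g_v}(U)=E^{g_v}\big((\Phi_{t\xi})_*U\big).\]
The derivative of $(\Phi_{t\xi})_*U$ at $t=0$ is $-\eps^{-1}Z\xi$. This gives the exact identity
\begin{equation}\label{noether}
Z^*\G(v,0)=-\frac\eps2\,\mathcal H(v).
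\end{equation}

It remains to expand $\mathcal A$. Consider the $1$-form $\eta=\nabla y=(dr+ir\theta)s$, with components $\eta^1,\eta^2$ in an oriented orthonormal frame. For $r\le\delta$, the definition of $U$ and the equations for $\sigma$ and $b$ give
\[\eps D_A\phi=\sigma'\,\eta,\qquad\eps^2F_A=\tfrac12(1-\sigma^2)\,\eta^1\wedge\eta^2-\eps^2\,b\,d\theta,\]
where $\sigma$, $\sigma'$, $b$ are evaluated at $r/\eps$. The form $d\theta$ is the pull-back of a fixed smooth form on $S$. Write
\[G^{\alpha\beta}=\langle\eta^\alpha,\eta^\beta\rangle_{g_v},\qquad\dvol_{g_v}=m\,dy\,\dvol_S.\]
Then $G$ and $m$ are smooth functions of $p$, $y$, and $\zeta=(v(p),\nabla v(p))$, and they do not depend on $\eps$. Integrating over the fibres, we obtain $\mathcal A(v)=\int_S\ell_\eps(p,\zeta)$, where
\[\ell_\eps=\int_{|z|\le\delta/\eps}\Big[(\sigma')^2\tr G+\tfrac14(1-\sigma^2)^2(1+\det G)\Big]\,m\;dz+O(\eps^2),\]
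and $G$ and $m$ are evaluated at $y=\eps z$. Here and below, $O(\eps^2)$ includes all derivatives in $(p,\zeta)$.

We expand $m$, $m\tr G$, and $m\det G$ about $y=0$. The terms linear in $y$ integrate to zero, because $\sigma$ is radial. Thus
\begin{equation}\label{ell}
\ell_\eps=\ell_0+O(\eps^2),\qquad\ell_0=m\,\big[I_1\tr G+I_2(1+\det G)\big]\Big|_{y=0}.
\end{equation}
At $y=0$ we have $m=\mathfrak a/\sqrt{\det G}$, where $\mathfrak a(p,\zeta)$ is the area element that $g_v$ induces on $S$. In other words, $\mathfrak a$ is the area element of the graph of $v$. Moreover, $G=\mathrm{Id}+O(|\zeta|^2)$ at $y=0$, by \eqref{k}. If $e^{2\tau_1}$ and $e^{2\tau_2}$ are the eigenvalues of $G$, then \eqref{I} yields
\[\ell_0=2\mathfrak a\,\big[I_1\cosh(\tau_1-\tau_2)+I_2\cosh(\tau_1+\tau_2)\big]=2\pi\mathfrak a+O(|\zeta|^4).\]

Up to $O(\eps^2)$, the Lagrangians $\ell_\eps$ and $2\pi\mathfrak a$ therefore have the same second order Taylor polynomial at $\zeta=0$. The first variation of area at $S$ is zero, and the second variation is $J$. Hence $\mathcal H(0)=O(\eps^2)$, and $D\mathcal H(0)-2\pi J$ is a second order operator with coefficients $O(\eps^2)$. Both estimates now follow from \eqref{noether}. \qed

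\section{From the approximate solution to an exact one}

\begin{proposition}\label{fixed}
There is a solution of $\G(v,w)=0$ with $\|v\|_{2,S}\le C\eps^{3/2}$ and $\|w\|_2\le C\eps^2$.
\end{proposition}

\noindent\textbf{Proof.}
By nondegeneracy, $J:C^{2,\gamma}(S)\to C^{0,\gamma}(S)$ is invertible. We solve the system
\begin{equation}\label{system}
\G(v,w)=-ZZ^*w,\qquad Z^*\G(v,w)=\eps^2\nabla^*\nabla Z^*w.
\end{equation}
This suffices. Indeed, if \eqref{system} holds and $\xi=Z^*w$, then
\[\eps^2\int_S|\nabla\xi|^2=(\G(v,w),Z\xi)=-(Z\xi,Z\xi).\]
So $Z\xi=0$, and hence $\G(v,w)=0$.

By Proposition \ref{expansion}, the solutions of \eqref{system} are the fixed points of the map $\Psi=(\Psi_1,\Psi_2)$ given by
\begin{align*}
\Psi_1&=(\pi\eps J)^{-1}\big[Z^*R+(Z^*P+\pi\eps J)v+(Z^*\LL-\eps^2\nabla^*\nabla Z^*)w+Z^*Q(v,w)\big],\\
\Psi_2&=-\KK^{-1}\big[R+Pv+Q(v,w)\big].
\end{align*}
We use the norm $N(v,w)=\eps^{1/2}\|v\|_{2,S}+\|w\|_2$. Propositions \ref{expansion}, \ref{inverse}, and \ref{jacobi} show that $N(\Psi(0,0))\le C_0\eps^2$ for some constant $C_0$.

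Suppose that $N(v,w)\le2C_0\eps^2$ and $N(\dot v,\dot w)\le1$. Then $\|v\|_{2,S}+\|w\|_2\le C\eps^{3/2}$ and $\|\dot v\|_{2,S}\le\eps^{-1/2}$. Hence $\|DQ(v,w)(\dot v,\dot w)\|_0\le C\eps$. Using \eqref{Z} and Propositions \ref{expansion}, \ref{inverse}, \ref{commutator}, and \ref{jacobi}, we find
\begin{align*}
\eps^{1/2}\|D\Psi_1(\dot v,\dot w)\|_{2,S}&\le C\eps^{-1/2}\big(\eps^{5/2}+\eps^{1-\gamma}+\eps^{-\gamma}\cdot\eps\big)\le C\eps^{1/4},\\
\|D\Psi_2(\dot v,\dot w)\|_2&\le C(\eps^{1/2}+\eps).
\end{align*}
For small $\eps$, the map $\Psi$ is thus a contraction of the ball $\{N\le2C_0\eps^2\}$ into itself. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
Let $(v,w)$ be as in Proposition \ref{fixed}, and put $u=T_U^*w\in C^{1,\gamma}$. Gauge invariance of $E^{g_v}$ gives $(\mathcal E^{g_v}(U+w),T_{U+w}u)=0$. The two summands of $\G(v,w)=0$ are therefore orthogonal, so both vanish. Thus $U+w$ is a critical point of $E^{g_v}$.

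The lift of $\Phi_v$ to $L$ is of class $C^{2,\gamma}$. Hence $(A_\eps,\phi_\eps)=(\Phi_v)_*(U+w)$ is a $C^{1,\gamma}$ weak solution of \eqref{GL} for the metric $g$. After a $C^{2,\gamma}$ gauge transformation, obtained by solving a Poisson equation, we have $d^*(A_\eps-A)=0$. In this gauge \eqref{GL} is a semilinear elliptic system with smooth coefficients, so the solution is smooth.

Finally, the energy density is the squared length of the triple
\[\big(\eps F_A,\;D_A\phi,\;\tfrac1{2\eps}(1-|\phi|^2)\big).\]
Passing from $U$ to $U+w$ changes this triple by at most $C\eps^{-1}\|w\|_2\le C\eps$ at every point. Since $U$ has bounded energy, the two densities differ by at most $C\eps$ in $L^1$. The density of $U$ decays exponentially in $r/\eps$, and by \eqref{ell} its fibre integrals converge uniformly to $\ell_0(p,0)=2\pi$. As $g_v\to g$ and $\Phi_v\to\mathrm{id}$ uniformly, the energy measures of $(A_\eps,\phi_\eps)$ converge to $2\pi\,\mathcal H^{n-2}|_S$. \qed

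\medskip
\noindent\textbf{Remark.}
The same proof applies if $M$ is complete with bounded geometry and $S$ is closed. One works with bounded H\"older sections and compactly supported test functions, and makes three changes.
\begin{itemize}
\item The index of $\KK$ is $0$ because $\KK$ is a compact perturbation of the invertible operator $\nabla^*\nabla+\mathrm{Ric}+1$ of the rescaled metric.
\item In Proposition \ref{inverse}, one chooses $q_l$ with $|w_l(q_l)|\ge\frac12$. In case (ii), a limit about $q_l$ is then a nonzero bounded solution of $\Delta w=w$ on $\R^n$, which is impossible.
\item In the last proof, gauge invariance gives $\eps^2d^*du+|\phi+f|^2u=0$. Since $u$ is bounded and $|\phi+f|\ge\frac12$ outside a compact set, the maximum principle gives $u=0$.
\end{itemize}

\end{document}
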